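\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\As}[1]{\F\langle #1\rangle}
\newcommand{\Jor}[1]{\mathrm{Jor}\langle #1\rangle}

\allowdisplaybreaks

\begin{document}

\title[Jordan Trialgebras and Post-Jordan Algebras by Hand]
{Jordan Trialgebras and Post-Jordan Algebras without Computer Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove by hand the theorem of Bagherzadeh, Bremner and Madariaga which describes the polynomial
identities of arity $\le 6$ for the two Jordan products in triassociative (resp.~tridendriform) algebras.
In both cases the generators of arity 4 come from the seven ways of marking variables in the linearized
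Jordan identity, and no smaller generating set exists.
We reduce both problems to ordinary Jordan algebras, which we treat with the Poincar\'e--Birkhoff--Witt theorem.
The reduction also works in arity 7.
Together with the known result for Jordan algebras in that arity, it confirms two conjectures of the same
authors in characteristic 0.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Jordan products in algebras with three operations}

A triassociative algebra has operations $\dashv,\perp,\vdash$, and a tridendriform algebra has operations
$\prec,\curlywedge,\succ$ \cite{LR}.
Each carries two analogues of the anticommutator:
\begin{alignat}{2}
\label{triops}
a\circ b&=a\perp b+b\perp a, &\qquad a\bullet b&=a\dashv b+b\vdash a,\\
\label{postops}
a\circ b&=a\curlywedge b+b\curlywedge a, &\qquad a\bullet b&=a\prec b+b\succ a.
\end{alignat}
Bagherzadeh, Bremner and Madariaga found minimal generating sets for the identities of arity $\le4$ of these
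products \cite[Theorems 4.9, 6.3]{BBM}, and showed that arities 5 and 6 bring nothing new
\cite[Propositions 4.22, 6.8]{BBM}.
The resulting varieties are Jordan trialgebras and post-Jordan algebras.
Their proof is a machine computation.
In arity 4 it row-reduces matrices of sizes $360\times405$ and $1080\times405$, and in arity 6 it processes
a module of dimension $229635$, one partition at a time.

We prove all of these statements, as Theorems \ref{trithm} and \ref{postthm}, without computing any matrix.

\subsection{Overview of the proof}

There are three steps.
\begin{itemize}
\item
The free Jordan algebra embeds in the free associative algebra in degrees $\le6$ (Section \ref{jorsec}).
We exhibit a spanning set whose leading terms for the Poincar\'e--Birkhoff--Witt (PBW) filtration are independent.
\item
Each of the two lists of seven identities in \cite{BBM} says that a certain product on two copies of the
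algebra is a Jordan product (Section \ref{doublesec}).
\item
Identities for $\circ,\bullet$ then become identities for ordinary Jordan algebras.
This is almost immediate for \eqref{triops} (Section \ref{trisec}).
For \eqref{postops} it takes an induction, which rests on a lemma about the fixed points of a triangular
substitution (Section \ref{postsec}).
\end{itemize}
We quote the PBW theorem and the bases of the free triassociative and tridendriform algebras.
In one step, needed only in arity 6, we also use elementary representation theory of $S_6$ and Shirshov's
theorem on two generators.
The proofs use no result of \cite{BBM} and no result obtained by computer.

\subsubsection{Terminology and notation}

We fix $N\in\{4,5,6\}$ and a field $\F$ of characteristic 0 or $p>N$.
The arity of a multilinear polynomial is its number of variables, and $\equiv$ denotes an identity.
We write $\Jor Z$ for the free Jordan algebra on a set $Z$, and $\As Z$ for the free unital associative algebra.
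The map $\pi\colon\Jor Z\to\As Z$ fixes $Z$ and takes the Jordan product to $u\circ v=uv+vu$.
Its image consists of the \emph{Jordan elements}, which are invariant under reversal of words.

\subsection{Earlier work}

The marked identities of Section \ref{doublesec} are the triplicators and trisuccessors of \cite{PBGN,BBGN}.
The doubling construction is due to Gubarev and Kolesnikov \cite{GK1,GK2}.
Section \ref{trisec} is a direct version of their theory of trialgebras, which follows the dialgebra case
treated by Kolesnikov and Voronin \cite{KV}.
For pre- and post-algebras, \cite{GK2} notes that it is unclear how to obtain such reductions to ordinary algebras.
The pre-Jordan product alone was treated by computer in \cite{BM}.
We know of no earlier counterpart of Section \ref{postsec}.
Its Lemma \ref{fixlem}(i) is a noncommutative form of the familiar argument that adjoining sums or integrals
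creates no new constants; compare \cite{Karr}.

The statement proved in Section \ref{jorsec} is known in characteristic 0, even in degree 7, from
computer-assisted work of Glennie and Hentzel \cite{Glennie,Hentzel}; see \cite{DH,MS} for recent computations.
We prove it because it is part of the theorem of \cite{BBM}.
Our treatment of left-normed monomials and the reduction \eqref{odd} are close to work of Robbins \cite{Robbins}.

\section{Preliminaries on Jordan algebras}
\label{jorsec}

In this section we prove the following result.

\begin{proposition}
\label{jorprop}
For every set $Z$, the map $\pi\colon\Jor Z\to\As Z$ is injective in degrees $\le N$.
\end{proposition}

Put $J=\Jor Z$.
By linearization it suffices to treat the multilinear part $J(n)$ in $n\le N$ generators.

\subsection{The Jordan identity}

For a commutative product, set
\[
P_0=(ab)(cd)+(ac)(bd)+(ad)(bc),\qquad
P_d=((ab)d)c+((ac)d)b+((bc)d)a,
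\]
and obtain $P_a,P_b,P_c$ from $P_d$ by exchanging $d$ with $a,b,c$.
The linearized Jordan identity is $P_0\equiv P_d$.
Since $P_0$ is symmetric, it amounts to
\begin{equation}
\label{jordan}
P_0\equiv P_a\equiv P_b\equiv P_c\equiv P_d.
\end{equation}
Let $R_u$ be multiplication by $u$, and put $D_{u,v}=[R_u,R_v]$.
The identity $P_a\equiv P_b$ says that $D_{a,b}$ is a derivation, and expansion gives
$\pi(D_{u,v}w)=[[\pi u,\pi v],\pi w]$.
Write $ZJ$ for the span of the products $zw$ with $z\in Z$, $w\in J$.
Taking $d=w$ in $P_c\equiv P_d$ gives
\begin{equation}
\label{odd}
((ab)c)w\in ZJ\qquad(a,b,c\in Z,\ w\in J).
\end{equation}

\subsection{Left-normed monomials}

Let $\g=\bigoplus_k\g_k\subset\As Z$ be the free Lie algebra on $Z$.
Choose an ordered multihomogeneous basis of $\g$ in which the elements of odd degree come first.
Filter $\As Z$ by the number of factors from $\g$.
By the PBW theorem, the ordered products of basis elements form a basis of $\As Z$, and the associated graded
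algebra is the polynomial algebra $S(\g)$.
The \emph{symbol} of $w\in J$ is the leading term of $\pi(w)$ in $S(\g)$.
The symbol of a product is twice the product of the symbols.
To prove injectivity on $J(n)$, it is enough to find a spanning set with linearly independent symbols.

Let $M\subset J$ be the span of the left-normed monomials $(\cdots(z_1z_2)\cdots)z_k$ with $z_i\in Z$.

\begin{lemma}
\label{leftlem}
The space $M$ is spanned by multihomogeneous elements whose symbols are, up to nonzero scalars, distinct
monomials in the basis elements of odd degree.
\end{lemma}

\begin{proof}
Let $\As Z$ act on $\F1\oplus J$, with $z\in Z$ acting as $R_z$.
Then $\As Z\cdot1=\F1\oplus M$.
A Lie element $\ell$ of odd degree acts as some $R_u$ with $\pi(u)=\ell$.
One of even degree acts as a derivation $D$ with $\pi(Dw)=[\ell,\pi w]$ for $w\in J$.
Both claims follow by induction from $[R_u,R_z]=D_{u,z}$ and $[D,R_z]=R_{Dz}$.
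Derivations kill $1$, so an ordered product $\ell_1\cdots\ell_k$ kills $1$ unless all its factors have odd degree.
In that case it sends $1$ to an element with symbol $2^{k-1}\ell_1\cdots\ell_k$.
\end{proof}

\subsection{Relations of arity $\le5$}

For $n\le3$ we have $J(n)\subset M$, so Lemma \ref{leftlem} suffices.
In any associative algebra,
\begin{gather}
\label{triple}
\{u,v,w\}:=uvw+wvu=\tfrac12\big((u\circ v)\circ w+(w\circ v)\circ u-(u\circ w)\circ v\big),
\\
\notag
[a,c]\circ[b,d]+[b,c]\circ[a,d]
=\{a,c,b\}\circ d+\{a,d,b\}\circ c-\{a,c\circ d,b\}-\{c,a\circ b,d\}.
\end{gather}
Hence there is a Jordan polynomial $q$ such that
\begin{equation}
\label{qdef}
\begin{aligned}
q(a,b;c,d)&=(ab)(cd)+\text{left-normed terms},\\
\pi\,q(a,b;c,d)&=[a,c]\circ[b,d]+[b,c]\circ[a,d].
\end{aligned}
\end{equation}
Since $P_0=P_d\in M$, the space $J(4)$ is spanned modulo $M$ by $q_1=q(a,b;c,d)$ and $q_2=q(a,c;b,d)$.
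Their symbols are independent elements of $\g_2\g_2$, so with Lemma \ref{leftlem} this settles $n=4$.
It follows that $q$ has the symmetries of its image:
\begin{equation}
\label{qsym}
\begin{gathered}
q(a,b;c,d)\equiv q(b,a;c,d)\equiv q(c,d;a,b),\\
q(a,b;c,d)+q(b,c;a,d)+q(c,a;b,d)\equiv0.
\end{gathered}
\end{equation}

Every monomial of arity 5 is a product with a factor of degree 1 or 3, so $J(5)\subset ZJ$ by \eqref{odd}.
Thus $J(5)$ is spanned modulo $M$ by the elements $xq_1$ and $xq_2$, where $x$ is a generator and $q_1,q_2$
are formed from the other four.
Their symbols are independent elements of $\g_1\g_2\g_2$.
This settles $n=5$.

\subsection{Relations of arity 6}

Here $N=6$, and $a,\dots,f$ denotes any ordering of the six generators.
Let $Q\subset J(6)$ be the span of the elements $q(a,b;c,D_{e,f}d)$.

\begin{lemma}
\label{spanlem}
We have $J(6)\subset ZJ+Q$.
\end{lemma}

\begin{proof}
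We compute modulo $ZJ+Q$.
By \eqref{odd}, a product of two factors of odd degree vanishes.
This leaves the monomials $(ab)(c(d(ef)))$ and $(ab)((cd)(ef))$.
By \eqref{qdef} we also have $(ab)(c\,D_{e,f}d)=0$.
So $(ab)(c(d(ef)))$ is symmetric in $d,e,f$; call it $\omega(ab,c)$.
Multiply the Jordan identity in $c,d,e,f$ by $ab$:
\begin{equation}
\label{omega}
(ab)\big((cd)(ef)+(ce)(df)+(cf)(de)\big)=\omega(ab,c)+\omega(ab,e)+\omega(ab,f).
\end{equation}
The left side is symmetric in $c,d$, so $\omega(ab,c)=\omega(ab,d)$, and we may write $\omega(ab)$.
Next, $P_0\equiv P_b\equiv P_c$ evaluated at the four arguments $ab,cd,e,f$ reads
\[
(ef)((ab)(cd))=(ab)((cd)(ef))=\omega(ab)+\omega(cd).
\]
Exchanging the pairs $ab$ and $ef$ shows that $\omega(ab)=\omega(ef)$.
Any two pairs of generators are disjoint from some third pair, so $\omega$ is constant.
Now \eqref{omega} says $6\omega=3\omega$.
Hence $\omega=0$, and both kinds of monomials vanish.
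\end{proof}

We now use Shirshov's theorem \cite{Shirshov}: in characteristic $\ne2$, the map $\pi$ is injective when $|Z|=2$.
We also recall the symmetry of curvature tensors.
If $t(a,b,c,d)$ is skew in $a,b$ and in $c,d$, and its cyclic sum over three of the arguments is zero,
then $t(a,b,c,d)=t(c,d,a,b)$.

\begin{lemma}
\label{Qlem}
Every nonzero element of $Q$ has a nonzero symbol in $\g_2\g_4$.
\end{lemma}

\begin{proof}
Put $r(a,b,c,u)=q(a,c;b,u)-q(b,c;a,u)$.
By \eqref{qdef} and \eqref{qsym},
\begin{align*}
\pi\,r(a,b,c,u)&=2[a,b]\circ[c,u]-[b,c]\circ[a,u]-[c,a]\circ[b,u],\\
3q(a,b;c,u)&=r(b,c,a,u)+r(a,c,b,u).
\end{align*}
So every $h\in Q$ is a sum $\sum t(a,b,c,d,e,f)\,r(a,b,c,D_{e,f}d)$ over all orderings.
The element $r(a,b,c,D_{e,f}d)$ is skew in $a,b$ and in $e,f$, and its cyclic sums over $a,b,c$ and over
$d,e,f$ are zero.
By averaging we may assume that $t$ has the same four properties.
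Then
\[
\pi(h)=-3\sum t(a,b,c,d,e,f)\,[a,b]\circ[c,[d,[e,f]]].
\]
Suppose that the corresponding element of $\g_2\g_4$ is zero; we must show that $h=0$.
For each $a,b$ we then have
\begin{equation}
\label{lie4}
\sum_{c,d,e,f}t(a,b,c,d,e,f)\,[c,[d,[e,f]]]=0,
\end{equation}
and in particular $\pi(h)=0$.

The functions on orderings of $c,d,e,f$ which are skew in the last two arguments and have zero cyclic sum over
the last three form a space of dimension 8.
The sum in \eqref{lie4} maps this space onto the multilinear part of $\g_4$, which has dimension $3!=6$.
The functions which are also skew in $c,d$ form a subspace of dimension 2.
For these the sum equals $\frac12\sum t\,[[c,d],[e,f]]$, which vanishes by the curvature symmetry.
So this subspace is the whole kernel, and our $t$ is skew in $c,d$.

By the curvature symmetry again, $t$ is invariant under permutations of its three pairs of arguments.
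Hence $t$ is killed by alternation over any three arguments which include a pair.
It is also killed by alternation over $a,c,e$, because
\[
t(a,b,c,d,e,f)-t(c,b,a,d,e,f)=t(a,c,b,d,e,f).
\]
Therefore alternation over any three generators kills $h$.
Every irreducible summand of the $S_6$-module generated by $h$ thus belongs to a partition $(k,6-k)$, and
contains a nonzero vector fixed by $S_k\times S_{6-k}$.
Such a vector is the linearization of an element of $\ker\pi$ in two generators, which is zero by Shirshov's theorem.
So there are no summands, and $h=0$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{jorprop}]
By Lemma \ref{spanlem} and the case $n=5$, the space $J(6)$ is spanned modulo $M+Q$ by the elements $x(yq_i)$
with $x,y$ generators.
Since $D_{x,y}$ is a derivation, \eqref{qsym} gives $x(yq_i)-y(xq_i)=D_{x,y}q_i\in Q$.
So one order of each pair $x,y$ suffices.
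The resulting elements have independent symbols in $\g_1\g_1\g_2\g_2$.
Together with Lemmas \ref{leftlem} and \ref{Qlem}, this gives a spanning set of $J(6)$ with independent symbols.
\end{proof}

\section{Triassociative and tridendriform algebras}
\label{doublesec}

\subsection{Free algebras}

We need only the following facts about the two varieties.

\begin{lemma}
\label{freetri}
\cite[Theorem 1.7, Corollary 1.8]{LR}.
The free triassociative algebra on $X$ has a basis of words in $X$ with a nonempty set of marked positions.
All three operations concatenate words: $u\dashv v$ keeps the marks of $u$, $u\vdash v$ keeps those of $v$,
and $u\perp v$ keeps both.
\end{lemma}

\begin{definition}
\label{denddef}
\cite{LR}, \cite{GK1}.
Let $B$ have bilinear operations $\prec,\curlywedge,\succ$, and let $\bar B$ be a second copy of $B$.
Define a product on $\widehat B=B\oplus\bar B$ by
\[
ab=a\curlywedge b,\qquad a\bar b=a\prec b,\qquad \bar ab=a\succ b,\qquad
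\bar a\bar b=\overline{a\prec b+a\curlywedge b+a\succ b}.
\]
Then $B$ is \textbf{tridendriform} if $\widehat B$ is associative.
(The seven usual axioms express associativity for triples with at most two bars, and their sum gives the eighth case.)
\end{definition}

\begin{lemma}
\label{freedend}
\cite[Theorem 2.6]{LR}, \cite[Theorem 4.4]{EG}.
Let $B$ be the free tridendriform algebra on $X$, and let $U=\F1\oplus\bar B$.
Multiplication in $\F1\oplus\widehat B$ gives a linear isomorphism
\[
\bigoplus_{k\ge1}U\otimes(\F X\otimes U)^{\otimes k}\longrightarrow B.
\]
\end{lemma}

This is the usual basis of planar trees.
The tree whose root carries subtrees $t_0,\dots,t_k$, separated by generators $x_1,\dots,x_k$, is the product
$\bar t_0x_1\bar t_1\cdots x_k\bar t_k$, where a trivial subtree is read as $1$.

\subsection{The seven identities}

\begin{definition}
\cite{GK1}, \cite{GK2}.
Let $A$ have bilinear operations $\circ,\bullet$, with $\circ$ commutative.
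Put
\[
a*b=a\circ b\quad\text{(\textbf{tri case})},\qquad
a*b=a\circ b+a\bullet b+b\bullet a\quad\text{(\textbf{post case})}.
\]
The \textbf{double} of $A$ is $\widehat A=A\oplus\bar A$ with the commutative product
\[
ab=a\circ b,\qquad a\bar b=\bar ba=a\bullet b,\qquad \bar a\bar b=\overline{a*b}.
\]
Let $f$ be a multilinear polynomial in one commutative product, and let $L$ be a nonempty set of its variables,
called \textbf{marked}.
Barring the other variables and evaluating in the double gives a polynomial $f^L$ in $\circ,\bullet$.
\end{definition}

\begin{definition}
The \textbf{seven identities} are the linearized Jordan identity for $\circ$, together with
$P_0^L\equiv P_d^L\equiv P_a^L$ for $L=\{a,b,c\}$, $\{c,d\}$ and $\{d\}$.
Written out, the last six are
\begin{align*}
&(a\circ b)\circ(c\bullet d)+(a\circ c)\circ(b\bullet d)+(b\circ c)\circ(a\bullet d)\\
&\qquad\equiv((a\circ b)\bullet d)\circ c+((a\circ c)\bullet d)\circ b+((b\circ c)\bullet d)\circ a\\
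&\qquad\equiv((b\bullet d)\circ a)\circ c+((c\bullet d)\circ a)\circ b+((b\circ c)\circ a)\bullet d,
\\[1mm]
&(c\circ d)\bullet(a*b)+(c\bullet a)\circ(d\bullet b)+(c\bullet b)\circ(d\bullet a)\\
&\qquad\equiv(d\bullet(a*b))\circ c+((c\bullet a)\circ d)\bullet b+((c\bullet b)\circ d)\bullet a\\
&\qquad\equiv((d\bullet b)\bullet a)\circ c+((c\circ d)\bullet a)\bullet b+((c\bullet b)\bullet a)\circ d,
\\[1mm]
&(d\bullet c)\bullet(a*b)+(d\bullet b)\bullet(a*c)+(d\bullet a)\bullet(b*c)\\
&\qquad\equiv(d\bullet(a*b))\bullet c+(d\bullet(a*c))\bullet b+(d\bullet(b*c))\bullet a\\
&\qquad\equiv((d\bullet b)\bullet a)\bullet c+((d\bullet c)\bullet a)\bullet b+d\bullet((b*c)*a).
\end{align*}
The \textbf{bar identity} is $a\bullet(b\circ c)\equiv a\bullet(b\bullet c)$.
\end{definition}

Up to renaming variables these are the two lists of \cite{BBM}, as Table \ref{dictionary} shows.
In the tri case, items 1, 2, 4 of that list must first be linearized.
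The list also has $\bullet$ in place of $\circ$ inside right arguments of $\bullet$, which makes no difference
modulo the bar identity (Lemma \ref{barlem}).\footnote{In item 3 of that list, in the arXiv version,
$(a\bullet(b\bullet d))\bullet b$ is a misprint for $(a\bullet(b\bullet d))\bullet c$.}

\begin{table}[ht]
\small
\begin{tabular}{c@{\qquad}ll@{\qquad}ll}
\toprule
Item & \multicolumn{2}{l}{\cite[Theorem 4.9]{BBM}, tri case} & \multicolumn{2}{l}{\cite[Theorem 6.3]{BBM}, post case}\\
\midrule
1 & $P_b\equiv P_0$ & $L=\{a,b,c,d\}$ & $P_b\equiv P_a$ & $L=\{b,c,d\}$\\
2 & $P_a\equiv P_0$ & $L=\{a\}$       & $P_a\equiv P_0$ & $L=\{b,c,d\}$\\
3 & $P_d\equiv P_a$ & $L=\{a\}$       & $P_d\equiv P_0$ & $L=\{a,b,c,d\}$\\
4 & $P_0\equiv P_b$ & $L=\{a,c,d\}$   & $P_b\equiv P_d$ & $L=\{c,d\}$\\
5 & $P_c\equiv P_d$ & $L=\{a,b,c\}$   & $P_d\equiv P_0$ & $L=\{c,d\}$\\
6 & $P_c\equiv P_b$ & $L=\{a,b\}$     & $P_d\equiv P_0$ & $L=\{d\}$\\
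7 & $P_0\equiv P_b$ & $L=\{a,b\}$     & $P_c\equiv P_d$ & $L=\{d\}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The identities of \cite{BBM}, in their original order and variables}
\label{dictionary}
\end{table}

The \emph{type} of a multilinear monomial in $\circ,\bullet$ is the following pair $(m,L)$.
The commutative monomial $m$ is obtained by identifying the two operations, and $L$ is the set of variables
which lie in no right argument of $\bullet$.

\begin{lemma}
\label{sevenlem}
In both cases the following hold.
\begin{enumerate}
\item[(i)]
$A$ satisfies the seven identities if and only if $\widehat A$ is a Jordan algebra.
\item[(ii)]
The $S_4$-module generated by the seven identities cannot be generated by fewer than seven elements,
even modulo the consequences of the bar identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $S_4$ permutes the 60 polynomials $P_x^L-P_0^L$, where $x\in\{a,b,c,d\}$ and $L\ne\emptyset$.
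The orbit of $(x,L)$ is determined by $|L|$ and by whether $x\in L$, so there are seven orbits.
Each of $\{a,b,c\}$, $\{c,d\}$, $\{d\}$ contains exactly one of $a,d$.
Hence the seven identities generate the span of these 60 polynomials.

(i)
The 60 polynomials vanish on $A$ exactly when \eqref{jordan} holds in $\widehat A$ for arguments with at most
three bars.
The case of four bars follows from this.
In the tri case, $\bar A$ is isomorphic to the subalgebra $A$.
In the post case, $\bar a\mapsto\bar a+a$ is a homomorphism $\bar A\to\widehat A$, so the value of a multilinear
$f$ at barred arguments is $\overline{\sum_{L\ne\emptyset}f^L}$.

(ii)
Consider the linear map which sends each monomial to its type, regarded as a formal basis vector.
It kills the consequences of the bar identity, and it sends $m^L$ to $3^k(m,L)$ for some $k\ge0$.
No monomial occurs in two of the five sums in \eqref{jordan}, so the 60 polynomials have independent images.
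Adding the coefficients over each orbit therefore maps our module, with or without the bar identity,
onto the trivial module $\F^7$.
That module needs seven generators.
\end{proof}

\section{Jordan trialgebras}
\label{trisec}

In this section we are in the tri case.

\subsection{The bar identity}

\begin{lemma}
\label{barlem}
Modulo the bar identity, a multilinear monomial of type $(m,L)$ equals $m^L$.
\end{lemma}

\begin{proof}
Let $w'$ be the monomial $w$ with every $\bullet$ changed to $\circ$.
It suffices to show that $a\bullet w\equiv a\bullet w'$.
The bar identity implies $a\bullet(b\bullet c)\equiv a\bullet(c\bullet b)$.
If $w$ is $u\circ v$ or $u\bullet v$, then induction on the arity of $w$ gives
\[
a\bullet w\equiv a\bullet(u\bullet v)\equiv a\bullet(u\bullet v')\equiv a\bullet(v'\bullet u)
\equiv a\bullet(v'\bullet u')\equiv a\bullet w'.\qedhere
\]
\end{proof}

\subsection{Relations of arity $\le6$}

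\begin{theorem}
\label{trithm}
Let $4\le N\le6$, and let $\F$ have characteristic $0$ or $p>N$.
In every triassociative algebra the products \eqref{triops} satisfy the commutativity of $\circ$, the bar identity,
and the seven identities of the tri case.
These imply all multilinear identities of arity $\le N$ which the products satisfy in every triassociative algebra.
The seven identities cannot be replaced by fewer multilinear identities of arity $4$.
\end{theorem}

\begin{proof}
By Lemma \ref{freetri} and induction on monomials, the value of $f^L$ in the free triassociative algebra is
$\pi(f)$ with the letters of $L$ marked.
Hence the seven identities hold.
The bar identity holds because $b\circ c$ and $b\bullet c$ agree once their marks are erased.

Conversely, let $h$ be a multilinear identity of arity $\le N$.
By Lemma \ref{barlem} we may assume that $h=\sum_L(f_L)^L$.
Words with different marks are independent, so $\pi(f_L)=0$ for every $L$.
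By Proposition \ref{jorprop}, each $f_L$ vanishes in every Jordan algebra.
If $A$ satisfies the seven identities, then $\widehat A$ is a Jordan algebra, and so $(f_L)^L$ vanishes on $A$.
Thus $h$ follows from the stated identities.
The last claim is Lemma \ref{sevenlem}(ii).
\end{proof}

\section{Post-Jordan algebras}
\label{postsec}

In this section we are in the post case, where the polynomials $f^L$ no longer span.
To compensate, we treat a minimal generating set of the Jordan algebra $\bar A$ as a set of new letters,
and show that these letters satisfy no associative relation of low degree.

\subsection{Fixed points of a triangular substitution}

Let $X$ and $Y$ be disjoint sets of letters with positive integer \emph{weights}.
Suppose that the letters of $X$ have weight 1, and that the letters of weight 1 in $Y$ are copies $\bar x$ of
the letters $x\in X$.
The weight of a word is the sum of the weights of its letters.
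Let $I$ be the ideal of $\As{X\cup Y}$ generated by $X$.

\begin{definition}
A unital weight-preserving homomorphism $\sigma\colon\As Y\to\As{X\cup Y}$ is \textbf{triangular} if
$\sigma(\bar x)=\bar x+x$ for $x\in X$, and $\sigma(y)-y$ is a Jordan element lying in $I$ for every $y\in Y$.
\end{definition}

Note that every letter of $Y$ which occurs in $\sigma(y)-y$ then has smaller weight than $y$.

\begin{lemma}
\label{fixlem}
Let $\sigma$ be triangular and let $n\ge1$.
Suppose that $\sigma$ fixes no nonzero homogeneous element of weight $1,\dots,n-1$.
Let $g\in\As Y$ be homogeneous of weight $n$, with $\sigma(g)=g$.
\begin{enumerate}
\item[(i)] If $g$ has no linear term, then $g=0$.
\item[(ii)] If $n\le7$, then $g$ is a Jordan element of $\As Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)
Suppose $g\ne0$, and let $y$ be a letter of greatest weight in $g$.
Let $\partial$ be the linear map which sends a word $w$ to $\sum u\otimes v$, summed over all factorizations $w=uyv$.
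The coefficient of $u\otimes v$ in $h=\partial g$ is that of $uyv$ in $g$, so $h\ne0$.
Since $g$ has no linear term, the weight of $h$ lies strictly between $0$ and $n$.

For every letter $z$ of $g$, the letter $y$ is absent from $\sigma(z)-z$.
Hence $(\sigma\otimes\sigma)h=\partial\sigma(g)=h$.
Setting $X=0$ in one tensor factor gives $(\sigma\otimes1)h=h=(1\otimes\sigma)h$.
By the hypothesis on smaller weights, the first equality puts $h$ in $1\otimes\As Y$, and the second puts it in
$\As Y\otimes1$.
So $h$ has weight 0, a contradiction.

(ii)
Each $\sigma(y)$ is a Jordan element, so $\sigma$ commutes with reversal.
Thus $g-g^{\mathrm{rev}}$ is fixed and has no linear term, and (i) gives $g=g^{\mathrm{rev}}$.

Let $\tau$ be $\sigma$ followed by the substitution $x\mapsto-\bar x$ for $x\in X$.
This endomorphism of $\As Y$ fixes $g$, kills the letters of weight 1, and preserves Jordan elements.
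So $g=\tau(g_0)$, where $g_0$ consists of the terms of $g$ with no letter of weight 1.
Since $n\le7$, these terms have at most three letters.
Being invariant under reversal, $g_0$ is a linear combination of elements $u$, $u\circ v$ and $\{u,v,w\}$
with $u,v,w\in Y$.
By \eqref{triple} it is a Jordan element, and hence so is $g$.
\end{proof}

\subsection{Relations of arity $\le6$}

\begin{theorem}
\label{postthm}
Let $4\le N\le6$, and let $\F$ have characteristic $0$ or $p>N$.
In every tridendriform algebra the products \eqref{postops} satisfy the commutativity of $\circ$ and the seven
identities of the post case.
These imply all multilinear identities of arity $\le N$ which the products satisfy in every tridendriform algebra.
In particular, those of arity $3$ follow from commutativity.
The seven identities cannot be replaced by fewer multilinear identities of arity $4$.
\end{theorem}

\begin{proof}
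Let $B$ be the free tridendriform algebra on a set $X$.
The double of $(B,\circ,\bullet)$ is the associative algebra $\widehat B$ of Definition \ref{denddef} under the
anticommutator.
By Lemma \ref{sevenlem}(i), the seven identities hold in $B$.
Let $A$ be the free algebra on $X$ subject to commutativity of $\circ$ and the seven identities.
The natural map $\varphi\colon A\to B$ extends to a homomorphism of Jordan algebras
$\varphi\colon\widehat A\to\widehat B$.
We must show that it is injective in degrees $\le N$; the last claim then follows from Lemma \ref{sevenlem}(ii).

\emph{New letters.}
Let $Y$ be a homogeneous basis of a graded complement of $\bar A\bar A$ in $\bar A$, containing $\bar x$ for every $x\in X$.
Then $Y$ generates $\bar A$.
Regard the elements of $X\cup Y$ as letters, weighted by their degrees.
Evaluation of these letters gives homomorphisms
\[
\rho\colon\Jor{X\cup Y}\to\widehat A,\qquad
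\psi\colon\As{X\cup Y}\to\F1\oplus\widehat B,\qquad
\psi\pi=\varphi\rho.
\]
Every homogeneous $a\in A$ equals $\rho(f_a)$ for some $f_a$ of the same weight with a letter of $X$ in each monomial.
This follows by induction from $a\circ b=ab$ and $a\bullet b=a\bar b$, starting from $f_x=x$.
Define a triangular homomorphism by $\sigma(y)=y+\pi(f_a)$ for $y=\bar a\in Y$.

The map $s(\bar b)=\bar b+b$ is an associative homomorphism $\bar B\to\widehat B$, and $\psi\sigma$ agrees with
$s\psi$ on $Y$.
Hence, for $g\in\As Y$ homogeneous of positive weight,
\begin{equation}
\label{difference}
\sigma(g)-g\in I,\qquad \psi(g)=\overline{\psi(\sigma(g)-g)}.
\end{equation}

\emph{Induction.}
Let $1\le n\le N$, and assume that $\psi$ is injective on $\As Y$ in weights $<n$.
This is trivial for $n=1$.
We show that $\varphi$ is injective in degree $n$, and then that $\psi$ is injective on $\As Y$ in weight $n$.

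Cutting words at the letters of $X$ gives
\[
I=\bigoplus_{k\ge1}\As Y\otimes(\F X\otimes\As Y)^{\otimes k}.
\]
In total weight $\le n$, each factor from $\As Y$ has weight $<n$.
By Lemma \ref{freedend}, $\psi$ is therefore injective on $I$ in weights $\le n$.
Suppose that $a\in A$ has degree $n$ and $\varphi(a)=0$.
Then $\psi\pi(f_a)=0$, so $\pi(f_a)=0$.
The monomials of $f_a$ have at most $N$ letters, so $f_a=0$ by Proposition \ref{jorprop}, and $a=0$.
Thus $\varphi$ is injective in degree $n$ on $A$, and hence also on $\bar A$.

By \eqref{difference} and the injectivity on $I$, a homogeneous $g\in\As Y$ of weight $1,\dots,n$ satisfies
$\psi(g)=0$ if and only if $\sigma(g)=g$.
In particular, $\sigma$ satisfies the hypothesis of Lemma \ref{fixlem}.
Let $g$ have weight $n$, with $\psi(g)=0$.
By part (ii) of that lemma, $g=\pi(f)$ for some $f\in\Jor Y$ of weight $n$.
Then $\varphi\rho(f)=0$, so $\rho(f)=0$ by the previous paragraph.
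Since $Y$ is independent modulo $\bar A\bar A$, the polynomial $f$ has no linear term, and neither has $g$.
Part (i) gives $g=0$, which completes the induction.
\end{proof}

\section{Concluding remarks}

\subsection{Comparison with the computed ranks}

Section \ref{jorsec} gives $\dim J(4)=9+2=11$.
So the multilinear polynomials of arity 4 in the products \eqref{triops} span a space of dimension $15\cdot11=165$.
For \eqref{postops} there are 405 monomials and 60 independent identities, which leaves 345.
These are the ranks of the two matrices of arity 4 in \cite{BBM}.

\subsection{Relations of arity 7}

Sections \ref{trisec} and \ref{postsec} use the bound on $N$ only through Proposition \ref{jorprop} and the
inequality $N\le7$.
In characteristic 0, the statement of that proposition is known for $N=7$ \cite{Glennie,Hentzel}.
Hence Theorems \ref{trithm} and \ref{postthm} hold for $N=7$ in characteristic 0, as predicted by
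\cite[Conjectures 4.24, 6.9]{BBM}.
Unlike the results above, this extension depends on a machine computation.
In characteristic $p>7$, our argument reduces both conjectures to the injectivity of $\pi$ in degree 7,
which we have not proved.

\end{document}
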